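\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{label={\normalfont(\textit{\roman*})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Multiplicative automatic sequences]{Multiplicative automatic sequences: a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Konieczny and of Klurman and Kurlberg that, away from finitely many primes, a multiplicative automatic sequence vanishes or is a Dirichlet character. The proof needs only the pigeonhole principle and elementary congruences. It uses neither analytic number theory nor the structure theory of sparse automatic sets.
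\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

An automatic sequence is computed from the digits of its argument by a machine with finite memory, while a multiplicative sequence is computed from the prime factorisation. Few sequences are of both kinds. The completely multiplicative ones were studied in \cite{SP11}, \cite{Hu17} and \cite{AG18}, and determined in \cite{Li20} and \cite{KK19}. For general multiplicative automatic sequences, Bell, Bruin and Coons \cite[Conj.\ 7.3]{BBC12} predicted that the values at primes are those of an eventually periodic sequence. Stronger statements were proved independently by Konieczny \cite{Kon20} and by Klurman and Kurlberg \cite{KK20}. The full classification in \cite{KLM22} takes Konieczny's theorem as an input, and is in turn an input to the work \cite{BS26} on Mahler series.

The arguments of \cite{Kon20} and \cite{KK20} are the only proofs known to us; we refer to their arXiv versions throughout. Both obtain the character from a deep analytic theorem of Elliott and Kish \cite{EK17}, for which \cite{KK20} offers correlation formulas as a substitute. Both also need a long argument for sequences with many zeros. In \cite{Kon20} it rests on the structure and rank of arid sets, and in \cite{KK20} on lifting the exponent and a study of $p$-adic units.

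We prove the main theorem of \cite{Kon20} without any of these tools.

\begin{alphatheorem}\label{thm:main}
Let $a \colon \NN_0 \to \CC$ be multiplicative and automatic. Then, for some $p_*$, one of the following holds.
\begin{enumerate}
\item\label{it:zero} We have $a(n) = 0$ for every $n > 1$ with no prime factor below $p_*$.
\item\label{it:char} There is a Dirichlet character $\chi$ such that $a(n) = \chi(n)$ for every $n \geq 1$ with no prime factor below $p_*$.
\end{enumerate}
\end{alphatheorem}

We keep the division into cases made in \cite{Kon20}. If $a$ vanishes at powers of infinitely many primes, we prove \ref{it:zero} in Section \ref{sec:Sparse}. Otherwise we prove \ref{it:char} in Section \ref{sec:Dense}. In the first case, one application of the pigeonhole principle to a $k$-adically convergent sequence in the support of $a$ replaces the theory of arid sets. In the second, a factorisation (Lemma \ref{lem:factor}) lets us compare $a$ directly with a translate of itself, and this replaces the Elliott--Kish theorem.

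\begin{remark}
The exclusion of $n = 1$ from \ref{it:zero} is tacit in \cite{Kon20}. It is unavoidable, as the indicator function of the powers of $2$ shows. We do not revisit the supplementary results of \cite{Kon20} and \cite{KLM22} on the behaviour of $a$ at small primes.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. In Section \ref{sec:Sparse}, the opening step is taken from the proof of \cite[Lem.\ 2.2]{KK20}, and the closing contradiction is the one in \cite[Sec.\ 2.1]{Kon20}. In Section \ref{sec:Dense}, we start from a relation $a(k^i n+1) = a(k^j n+1)$, as do \cite{KK19}, \cite{KK20} and \cite{Kon20}. Exchanging a block of digits for an equivalent one, so as to reach a convenient residue class, is a device from the proof of \cite[Prop.\ 3.2]{Kon20}. Intervals of integers with given leading digits are used in \cite{Li20}, and periodicity on such intervals drives Krebs's proof of Cobham's theorem \cite{Kre21}.
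\end{remark}

\subsection{Basics and notation}

We write $\NN = \{1,2,\dots\}$ and $\NN_0 = \{0,1,\dots\}$, and $m \perp n$ means that $m$ and $n$ are coprime. Multiplicativity of $a$ means that $a(mn) = a(m)a(n)$ whenever $m,n \in \NN$ and $m \perp n$. Prime powers have positive exponent.

For an integer $k \geq 2$, the \emph{$k$-kernel} of $a$ is the set $\cK$ of all sequences
\[
	\NN_0 \ni n \mapsto a(k^l n + r), \qquad l \in \NN_0, \quad 0 \leq r < k^l.
\]
We call $a$ \emph{automatic} if its $k$-kernel is finite for some $k \geq 2$. This is equivalent to the definition by finite automata \cite[Thm.\ 6.6.2]{AS03}. For the rest of the paper, $a$ is a multiplicative sequence with finite $k$-kernel $\cK$.

The operation $(Tg)(n) = g(kn)$ maps the finite set $\cK$ to itself, so $T^{2e} = T^e$ for some $e \in \NN$. The $k^e$-kernel is contained in $\cK$. After replacing $k$ with $k^e$, we may therefore assume that $g(k^2 n) = g(kn)$ for all $g \in \cK$ and $n \in \NN_0$. If $l > r \geq 0$ then $r < k^{l-1}$, and taking $g(n) = a(k^{l-1}n + r)$ gives $a(k^{l+1}n + r) = a(k^l n + r)$. Thus for each $r \in \NN_0$ there is a single sequence $a_r \in \cK$ such that
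\begin{equation}\label{eq:ar}
	a_r(n) = a(k^l n + r) \qquad \text{for all } l > r \text{ and } n \in \NN_0.
\end{equation}
Since $\cK$ is finite, every infinite subset of $\NN$ contains $r < s$ with $a_r = a_s$. Since $a(r) = a_r(0)$, the sequence $a$ takes finitely many values.

\section{Sparse case}\label{sec:Sparse}

The standing hypothesis of this section is:
\begin{equation}\label{eq:sparse}\tag{$\dagger$}
	\text{Infinitely many primes have a power at which $a$ vanishes.}
\end{equation}
Put $Z = \{ n \in \NN : a(n) \neq 0\}$. By multiplicativity, the next statement gives alternative \ref{it:zero} of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:sparse}
Only finitely many primes have a power in $Z$.
\end{proposition}

\begin{proof}
Suppose otherwise. Given $r \in Z$, the pigeonhole principle provides $\varphi(k^{r+1})$ elements of $Z$ which are powers of distinct primes not dividing $kr$, and which are all congruent modulo $k^{r+1}$. By Euler's theorem, their product $t$ is congruent to $1$ modulo $k^{r+1}$. So $rt$ is a larger element of $Z$ with $rt \equiv r \pmod{k^{r+1}}$.

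Iterating, we obtain $r_1 < r_2 < \dots$ in $Z$ with $r_j \equiv r_i \pmod{k^{r_i+1}}$ whenever $j > i$. Two terms $r < s$ of this sequence satisfy $a_r = a_s$. Write $s = k^{r+1} v + r$ with $v \in \NN$. By \eqref{eq:ar}, for all $l > s$ and $n \in \NN_0$ we have
\begin{equation}\label{eq:loop}
	a_r(k^l n + v) = a(k^{r+1+l} n + s) = a_s(n) = a_r(n).
\end{equation}

By \eqref{eq:sparse}, there is a prime power $q \perp kv$ with $a(q) = 0$. Fix $l > s$ such that $k^l \equiv 1 \pmod{q^2}$, and define $n_0 = 0$ and $n_{i+1} = k^l n_i + v$. Then $n_i \equiv iv \pmod{q^2}$, and \eqref{eq:loop} gives
\[
	a(k^{r+1} n_i + r) = a_r(n_i) = a_r(0) = a(r) \neq 0 \qquad \text{for all } i \in \NN_0.
\]
As $kv \perp q$, we can choose $i$ so that $N = k^{r+1} n_i + r$ is congruent to $q$ modulo $q^2$. Then $N/q$ is an integer coprime to $q$, so $a(N) = a(q)a(N/q) = 0$. This is a contradiction.
\end{proof}

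\section{Dense case}\label{sec:Dense}

Suppose now that \eqref{eq:sparse} fails, and let $P$ be the product of the finitely many primes having a power at which $a$ vanishes. By multiplicativity:
\begin{equation}\label{eq:dense}\tag{$\ddagger$}
	a(n) \neq 0 \text{ for every } n \in \NN \text{ with } n \perp P.
\end{equation}
The following statement gives alternative \ref{it:char}, with any $p_* > d$, and so completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:dense}
There are $d \in \NN$ and a Dirichlet character $\chi$ modulo $d$ such that $a(n) = \chi(n)$ for every $n \in \NN$ with $n \perp d$.
\end{proposition}

We deduce it from a local version, whose proof does not use \eqref{eq:dense}.

\begin{proposition}\label{prop:local}
There are $d, x \in \NN$ such that, for each $l \geq 2$, the sequence $a$ is constant on the set
\[
	I_l = \{ N \in \NN : k^l x \leq N < k^l(x+1), \ N \equiv 1 \pmod{d} \}.
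\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:dense} from Proposition \ref{prop:local}]
Replacing $d$ with $dP$ only shrinks the sets $I_l$, so by \eqref{eq:dense} we may assume that $a(t) \neq 0$ for all positive $t \perp d$.

Let $n \equiv 1 \pmod d$ and $n > dx$, so that $x/n < (x+1)/(n+d)$. If $l$ is large, the interval $\bigl[k^l x/n,\ k^l(x+1)/(n+d)\bigr)$ is long enough to contain an integer $t \equiv 1 \pmod{dn(n+d)}$. Both $tn$ and $t(n+d)$ then lie in $I_l$, so
\[
	a(t)a(n) = a(tn) = a\bigl(t(n+d)\bigr) = a(t)a(n+d).
\]
Thus $a(n) = a(n+d)$. It follows that $a$ takes a single value $c$ at all $n > dx$ with $n \equiv 1 \pmod d$.

The rest is routine. Let $m,n \in \NN$ be coprime to $d$ and congruent modulo $d$. Choose $t > dx$ with $t \equiv 1 \pmod{mn}$ and $tm \equiv 1 \pmod d$. Then $a(t)a(m) = c = a(t)a(n)$, so $a(m) = a(n)$. Hence $a$ induces a map $(\ZZ/d\ZZ)^\times \to \CC^\times$. Any two classes in $(\ZZ/d\ZZ)^\times$ have coprime positive representatives, by the Chinese remainder theorem, so this map is a homomorphism.
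\end{proof}

Proposition \ref{prop:local} needs two lemmas. The first says that, for suitable $n$, the exponent in \eqref{eq:ar} can be lowered to $2$, however large $r$ is.

\begin{lemma}\label{lem:factor}
If $r \in \NN$, $n \in \NN_0$ and $r^2 \mid n$, then $a_r(n) = a(k^2 n + r)$.
\end{lemma}

\begin{proof}
Let $l \geq 2$. The integer $k^l n/r + 1$ is congruent to $1$ modulo $r$, so
\[
	a(k^l n + r) = a(r)\, a(k^l n/r + 1) = a(r)\, a_1(n/r).
\]
The right side does not depend on $l$. Now compare $l = 2$ with $l = r+1$.
\end{proof}

The second lemma will let us arrange the divisibility required by the first. It is a folklore observation, essentially the Baire category theorem for the profinite integers.

\begin{lemma}\label{lem:colour}
For every partition of $\NN$ into finitely many parts, there are a part $X$ and an integer $M \in \NN$ such that $X$ meets every residue class modulo every positive $q \perp M$.
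\end{lemma}

\begin{proof}
Suppose this fails for the partition $X_1,\dots,X_h$. Then for $i = 1,\dots,h$ in turn we can choose $q_i \perp q_1 \cdots q_{i-1}$ and a class $c_i \bmod q_i$ disjoint from $X_i$. By the Chinese remainder theorem, some positive integer lies in all of these classes. It belongs to no part, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Partition the integers $y \in \NN$ according to the tuple $(g(y))_{g \in \cK}$. There are finitely many parts, because $\cK$ and the range of $a$ are finite. Take $X$ and $M$ from Lemma \ref{lem:colour}, and fix $x \in X$. By the definition of the kernel,
\begin{equation}\label{eq:prefix}
	a(k^l x + m) = a(k^l y + m) \qquad \text{for all } y \in X,\ l \in \NN_0 \text{ and } 0 \leq m < k^l.
\end{equation}
Choose positive integers $r < s$, both congruent to $1$ modulo $k^2 M$, with $a_r = a_s$. Put $d = s - r$ and $q = r^2 s^2$. Then $k^2 \mid d$ and $q \perp kM$.

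Let $l \geq 2$. It suffices to show that $a(N) = a(N+d)$ whenever $N$ and $N+d$ both lie in $I_l$. Write $N = k^l x + m$, where $0 \leq m < m+d < k^l$. Since $X$ meets every class modulo $q$, and $k \perp q$, there is $y \in X$ such that
\[
	N' := k^l y + m \equiv r \pmod{q}.
\]
Also $N' \equiv N \equiv 1 \equiv r \pmod{k^2}$. Hence $N' = k^2 n + r$ and $N' + d = k^2 n + s$ for some multiple $n$ of $q$. We have $n \geq 0$, because $N' > 0$ and $r < k^2 q$. Therefore
\[
	a(N) = a(N') = a_r(n) = a_s(n) = a(N'+d) = a(N+d),
\]
where the first and last equalities are \eqref{eq:prefix}, and the second and fourth are Lemma \ref{lem:factor}.
\end{proof}

\end{document}
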